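\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\newcommand\cMat{\mathcal{M}\mathit{at}}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Sg{\mathbb S}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
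\newcommand\cL{\mathcal L}
\newcommand\Funpm{{\mathbb F_1^\pm}}
\newcommand\oblpr{\textup{oblpr}}

\title{The moduli space of weak matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Lorscheid proved that strong matroids over idylls are the points of an ordered blue scheme, and they considered it unlikely that weak matroids have such a moduli space. In the first part of this paper we construct one. It is a finitely presented ordered blue scheme whose points over every tract $F$ are exactly the weak $F$-matroids of rank $r$ on $E$, and whose associated scheme is the Grassmannian over $\Z$. It also classifies families of weak matroids over integral bases.

In the second part we ask whether the moduli space can be chosen projective. For $3\leq r\leq\#E-3$ the answer is no: a scheme that represents weak matroids over idylls, compatibly with the topology of the complex Grassmannian, is never separated and never carries Pl\"ucker coordinates. The answer becomes yes if the coefficients are restricted to fuzzy rings, which include all hyperfields and partial fields.
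\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section{Introduction}

There are two classical constructions of the Grassmannian $\Gr(r,E)$. One cuts it out of projective space by the Pl\"ucker relations, and the other glues it from affine cells of matrices. Baker and Lorscheid \cite{BL} carried the first construction over to the matroids with coefficients of Dress \cite{Dress} and of Baker and Bowler \cite{BB}. Their main theorem \cite[Thm.\ 5.5]{BL} says that the Pl\"ucker relations define an ordered blue scheme $\Mat(r,E)\subset\PP^N_\Funpm$, with $N=\#\binom Er-1$, that classifies matroid bundles. In particular, its points over an idyll $F$ are the strong $F$-matroids.

As they point out, this leaves out the tracts that are not idylls, and it leaves out weak matroids. A weak matroid is given by a function that satisfies the $3$-term Pl\"ucker relations and whose support is a matroid. The second condition is only constructible, and the scheme $\Mat^w(r,E)$ defined by the first condition has too many points. For this reason, \cite[Rem.\ 6.24]{BL} judges it unlikely that the functor $\cMat^w(r,E)$ of weak matroids is represented by an ordered blue scheme.

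The question has content only if the strata are required to fit together. Indeed, the weak matroids with a fixed underlying matroid $M$ are represented by the universal pasture $k_M^w$ \cite[Prop.\ 6.23]{BL}, so the disjoint union of all $\Spec k_M^w$ has the right points over idylls. But it breaks the Grassmannian into its matroid strata. We show that the second classical construction leads to a true moduli space, and that the first one cannot.

\subsection{Structure of the paper}

Part 1 contains the construction. Section \ref{sec:background} fixes notation, section \ref{sec:charts} builds and glues the charts, and section \ref{sec:moduli} proves the moduli property. Part 2 is about projectivity, with the negative result in section \ref{sec:obstruction} and the positive result in section \ref{sec:fuzzy}. These last two sections are independent of each other and of section \ref{sec:moduli}.

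\subsection{Part 1: Constructing the moduli space}

For a tract $F$ and an ordered blue scheme $X$, we write $X(F)=\Hom(\Spec F^\oblpr,X)$, where $F^\oblpr$ is the ordered blueprint associated with $F$.

\begin{thmA}\label{thmA}
For every finite set $E$ and every $r\leq\#E$, there is a finitely presented ordered blue $\Funpm$-scheme $W=W(r,E)$ with the following properties.
\begin{enumerate}
\item For every tract $F$ there is a bijection $\cMat^w(r,E)(F)\to W(F)$, functorial in $F$.
\item For every integral ordered blue scheme $X$, there is a functorial bijection between $\Hom(X,W)$ and the set of weak matroid bundles of rank $r$ on $E$ over $X$.
\item The scheme associated with $W$ is the Grassmannian $\Gr(r,E)$ over $\Z$.
\item The bijection in (1) is continuous for every topological idyll $F$, and it is a homeomorphism for $F=\K,\Sg,\T,\R,\C$.
\end{enumerate}
\end{thmA}

Integral schemes and weak matroid bundles are defined in section \ref{sec:families}. The scheme $W$ depends on choices. There is also a canonical version, which has properties (1)--(4) and is itself integral, so that (2) determines it up to unique isomorphism among integral schemes. We do not claim that this version is finitely presented.

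The chart of $W$ at a basis $A$ does not use all ratios $x_I/x_A$ of Pl\"ucker coordinates. It starts from the coefficients of the fundamental circuits of $A$, and it contains only those monomials that can be reached from these by $3$-term relations. Such a chart sees only the connected component of $A$ in the support of a solution of the $3$-term relations, and this component is always a matroid.

\subsection{Part 2: Projectivity}

The next theorem shows that the doubt expressed in \cite{BL} is justified for every scheme that resembles $\Mat(r,E)$ more closely than $W$ does. It needs only idylls that satisfy the fusion axiom of Baker and Zhang \cite{BZ}.

\begin{thmA}\label{thmB}
Let $3\leq r\leq\#E-3$. Let $X$ be an ordered blue $\Funpm$-scheme with bijections $\theta_F:\cMat^w(r,E)(F)\to X(F)$ that are functorial in the fusion idyll $F$, and assume that $\theta_\C:\Gr(r,E)(\C)\to X(\C)$ is continuous. Then:
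\begin{enumerate}
\item $X$ has two affine open subschemes whose intersection is not affine. In particular, $X$ is neither separated nor projective.
\item No morphism $X\to\PP^N_\Funpm$ induces the Pl\"ucker embedding on complex points.
\item No morphism $\Mat(r,E)\to X$ induces $\theta_\C$ on complex points.
\end{enumerate}
\end{thmA}

The range of $r$ is sharp: outside of it, weak and strong matroids agree and $X=\Mat(r,E)$ satisfies the hypotheses. A morphism as in (3) would make $\theta_\C$ continuous automatically. Thus no notion of weak matroid bundle over \emph{all} ordered blue $\Funpm$-schemes can be representable if it includes the matroid bundles of \cite{BL} and specializes to weak matroids over idylls.

The obstruction disappears over fuzzy rings. This class contains all hyperfields, among them the phase and triangle hyperfields, over which weak and strong matroids differ \cite{BB}.

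\begin{thmA}\label{thmC}
There is a closed subscheme $Y$ of $\PP^N_\Funpm$, defined by finitely many relations and with $\Mat(r,E)\subset Y\subset\Mat^w(r,E)$, such that $Y(F)\subset\cMat^w(r,E)(F)$ for every idyll $F$, with equality for every fuzzy ring $F$.
\end{thmA}

A version for families is given in Theorem \ref{thm:fuzzyfamilies}. We make no attempt to optimize the degrees of the relations that define $Y$.

\subsection{Relation to earlier work}

The theorem of Baker and Lorscheid has been recast in terms of band schemes \cite{BJL} and extended to flag matroids \cite{JL} and quiver matroids \cite{JLV}. These moduli spaces parametrize strong objects. Weak objects have been represented one support at a time, in \cite{BL}, for polymatroids in \cite{BHKKL}, and up to rescaling in \cite[App.\ A]{Baker}. Over topological hyperfields they have been studied as topological spaces \cite{AD,DHS}. We know of no earlier scheme that assembles all weak strata and nothing else. One can make weak matroids strong by declaring all sums of at least four terms to be null, but this changes the coefficients, and does not give a scheme whose $F$-points are the weak $F$-matroids.

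Three of our ingredients are borrowed. Lemma \ref{lem:maurer} is a form of Maurer's local characterization of basis graphs \cite{Maurer}. The function supported on two distant sets that drives section \ref{sec:obstruction} comes from \cite[Ex.\ 6.25]{BL}. Lemma \ref{lem:nakayama} adapts the determinant trick of commutative algebra \cite[Prop.\ 2.4]{AM} to fuzzy rings.

\part{Constructing the moduli space}

\section{Background}\label{sec:background}

We use the language of \cite{BL} and recall what we need. Throughout, $E$ is a finite ordered set and $0\leq r\leq\#E$.

\subsection{Idylls and ordered blue schemes}

An \textbf{idyll} $F=F^\times\cup\{0\}$ consists of an abelian group $F^\times$ and a proper ideal $N_F$ of the semiring $\N[F^\times]$ such that $1+(-1)\in N_F$ for a unique element $-1$ of $F^\times$. The elements of $N_F$ are called \textbf{null}. Sums are formal: terms equal to $0$ are dropped, but $a-a$ is a null sum with two terms. No null sum has exactly one term.

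As an ordered blueprint, $F$ has the order in which $\alpha\leq\beta$ if and only if $\beta=\alpha+\nu$ with $\nu$ null. By a \textbf{submonoid} of $F$ we always mean one that contains $0$ and $-1$, and we regard it as a subblueprint. A morphism between such subblueprints is thus a multiplicative map that preserves $0$, $1$ and null sums. The localization $C[h^{-1}]$ of a submonoid $C$ at $h\neq0$ is the submonoid generated by $C$ and $h^{-1}$.

A nonempty affine ordered blue scheme has a unique closed point, and the only open neighbourhood of this point is the whole space. Consequently an affine open subscheme of an affine scheme is principal.

If $F$ is a topological idyll, then $X(F)$ carries the fine topology \cite[section 5.7]{BL}. For affine $X$ this is the coarsest topology in which all global sections are continuous functions $X(F)\to F$, and an open covering of $X$ gives a covering of $X(F)$ by open subspaces. We use the topologies of \emph{loc.\ cit.} The hyperfields $\T=\R_{\geq0}$, $\R$ and $\C$ have the Euclidean topology, and in $\K$ and $\Sg$ the only neighbourhood of $0$ is the whole hyperfield.

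\subsection{Weak matroids}

The \textbf{distance} between $I,J\in\binom Er$ is $d(I,J)=\#(I-J)$, and $I$ and $J$ are \textbf{adjacent} if $d(I,J)=1$. A subset $S$ of $\binom Er$ is \textbf{connected} if it is nonempty and connected for this adjacency. We write $\partial S$ for the set of all $I\notin S$ that are adjacent to a member of $S$, and $S+I$ for $S\cup\{I\}$.

A \textbf{$3$-term relation} is a formal sum
\[
\rho\ =\ t_1+t_2+t_3\ =\ x_{Lab}\,x_{Lcd}-x_{Lac}\,x_{Lbd}+x_{Lad}\,x_{Lbc},
\]
where $\#L=r-2$, the elements $a<b<c<d$ lie outside $L$, and $Lab=L\cup\{a,b\}$. We absorb the signs into the terms $t_i$ and reorder the terms freely. Every pair of sets at distance $2$ occurs in a term of such a relation. The six sets in $\rho$ are distinct, and each is adjacent to the four sets in the other two terms.

A \textbf{weak $F$-matroid} is the class $[\Delta]$, modulo $F^\times$, of a function $\Delta:\binom Er\to F$ such that all $\rho(\Delta)$ are null and $\supp\Delta$ is the set of bases of a matroid. We give the set $\cMat^w(r,E)(F)$ of weak $F$-matroids the topology induced from $\PP^N(F)$. By basis exchange, $\supp\Delta$ is connected. The converse goes back to Maurer \cite{Maurer}, and we include a proof.

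\begin{lemma}\label{lem:maurer}
If $\Delta:\binom Er\to F$ satisfies the $3$-term relations and $S=\supp\Delta$ is connected, then $S$ is the set of bases of a matroid.
\end{lemma}

\begin{proof}
Let $I_0,\dotsc,I_k$ be a shortest path in $S$ between two given members. Say that step $j$ \emph{moves} the two elements in which $I_{j-1}$ and $I_j$ differ. For $0<j<k$ we have $d(I_{j-1},I_{j+1})=2$, so consecutive steps move disjoint pairs.

The relation that contains $x_{I_{j-1}}x_{I_{j+1}}$ must have a second term $\pm x_Kx_{K'}$ with $K,K'\in S$. If $e$ is moved in step $j$ or $j+1$, then exactly one of $K$ and $K'$ contains $e$. Replacing $I_j$ by $K$ or $K'$, we obtain a shortest path in which $e$ is moved in whichever of these two steps we wish.

If an element were moved twice, we could in this way make two of its moves consecutive, which is impossible. So no shortest path moves an element twice. Given $a\in I_0-I_k$, shift the move of $a$ to the first step. Then $I_1=(I_0-\{a\})\cup\{b\}$ lies in $S$, and $b\in I_k-I_0$ because $b$ is not moved again. This is the basis exchange axiom.
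\end{proof}

\subsection{Tracts}\label{sec:tracts}

For a tract $F$, the null set $N_F$ need not be closed under addition. The ordered blueprint $F^\oblpr$ is the idyll whose null sums are the finite sums of members of $N_F$. A sum of two nonzero members of $N_F$ has at least four terms, so $F$ and $F^\oblpr$ have the same null sums with at most three terms. Therefore they have the same weak matroids, and it suffices to prove Theorem \ref{thmA}(1) for idylls.

\section{The charts}\label{sec:charts}

The coordinate ring of an affine cell of the Grassmannian is the subring of the function field generated by the matrix entries. In this section we imitate this description, with the universal pasture of the uniform matroid in the role of the function field.

\subsection{Additive closure}

\begin{df}
Let $C$ be a submonoid of an idyll. A subset $D$ of $C$ is \textbf{closed in $C$} if $c\in D$ whenever $a+b+c$ is null with $a,b\in D$ and $c\in C$. The \textbf{closure} of $P\subset C$ is the smallest closed subset that contains $P$, and $P$ is \textbf{dense in $C$} if its closure is $C$.
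\end{df}

Density is transitive, and the preimage of a closed subset under a morphism is closed. Every element of the closure of $P$ is reached from $P$ by finitely many applications of the defining rule.

\begin{lemma}\label{lem:closure}
The closure $\overline P$ of a submonoid $P$ of $C$ is a submonoid. If a submonoid $C$ is closed in an idyll $F$, then so is every localization of $C$ at nonzero elements.
\end{lemma}

\begin{proof}
For $q\in C$, the set $D_q=\{c\in C\mid qc\in\overline P\}$ is closed in $C$. If $q\in P$, then $D_q$ contains $P$, and hence $\overline P$. This shows that $D_q$ contains $P$, and hence $\overline P$, for every $q\in\overline P$. For the second claim, multiply a null sum $a+b+c$ by a common denominator of $a$ and $b$.
\end{proof}

\subsection{The universal pasture of the uniform matroid}\label{sec:Omega}

Let $\Omega$ consist of $0$ and the Laurent monomials $\pm\prod x_I^{e_I}$ with $\sum e_I=0$, where $I$ runs through $\binom Er$. Call a sum \textbf{elementary} if it is $u-u$ with $u\in\Omega^\times$, or $m\rho$ with $\rho$ a $3$-term relation and $m$ a signed Laurent monomial of degree $-2$. The null sums of $\Omega$ are the sums of elementary sums. A null sum with two or three terms is elementary, and $\Omega$ is an idyll.

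For a nonempty subset $S$ of $\binom Er$, let $O_S\subset\Omega$ consist of $0$ and the monomials with $e_I\geq0$ for all $I\notin S$. Its units are the monomials that involve only variables from $S$. Here and below, we abbreviate a subscript $\{A\}$ to $A$.

\begin{lemma}\label{lem:O}
Let $S$ be a nonempty subset of $\binom Er$.
\begin{enumerate}
\item If two terms of $m\rho$ lie in $O_S$, then $m$ has nonnegative exponents outside $S$. Hence no elementary sum has exactly one term outside $O_S$, and $O_S$ is closed in $\Omega$.
\item If $\Delta:\binom Er\to F$ satisfies the $3$-term relations and $S\subset\supp\Delta$, then substituting $\Delta(I)$ for $x_I$ defines a morphism $\ev_\Delta:O_S\to F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because two terms of $\rho$ have no variable in common. For (2), a null sum with terms in $O_S$ is a sum of elementary sums with terms in $O_S$. For a summand $m\rho$, the value $m(\Delta)$ is defined by (1), and $m(\Delta)\rho(\Delta)$ is null.
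\end{proof}

\subsection{Admissible systems}

For a connected set $S$, let $P_S$ be the submonoid of $\Omega$ generated by the ratios $x_I/x_A$ with $A\in S$ and $I\in S\cup\partial S$. Then $O_S^\times\subset P_S\subset O_S$, and $P_S\subset P_T$ for $S\subset T$.

\begin{lemma}\label{lem:step}
For $A\in S$ and $I\in\partial S$, the submonoid $P_S[x_A/x_I]$ is dense in $P_{S+I}$.
\end{lemma}

\begin{proof}
The monoid $P_{S+I}$ is generated by $P_S[x_A/x_I]$ and the ratios $x_J/x_A$ with $J$ adjacent to $I$ and $J\notin S\cup\partial S$. Such a $J$ has distance $2$ from some $A'\in S$. Divide the relation that contains $x_{A'}x_J$ by $\pm x_Ax_{A'}$. Since its other four sets are adjacent to $A'$, the result is a null sum $x_J/x_A+a+b$ with $a,b\in P_S$. Now apply Lemma \ref{lem:closure}.
\end{proof}

\begin{df}
An \textbf{admissible system} is a family of submonoids $C_S$ of $\Omega$, indexed by the connected sets $S$, such that
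\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $P_S$ is contained in $C_S$ and dense in $C_S$;
\item\label{A2} $C_{S+I}=C_S[x_A/x_I]$ for all $A\in S$ and $I\in\partial S$.
\end{enumerate}
\end{df}

By \ref{A1} and Lemma \ref{lem:O}, we always have $C_S\subset O_S$.

\begin{prop}\label{prop:canonical}
The closures $C_S$ of the $P_S$ in $\Omega$ form an admissible system, which we call the \textbf{canonical system}.
\end{prop}

\begin{proof}
A closed subset of $C_S$ is closed in $\Omega$, which gives \ref{A1}. The submonoid $C_S[x_A/x_I]$ is contained in $C_{S+I}$. It is closed in $\Omega$ by Lemma \ref{lem:closure}, so it contains $P_{S+I}$ by Lemma \ref{lem:step}. Therefore it equals $C_{S+I}$.
\end{proof}

\begin{prop}\label{prop:finite}
There is an admissible system in which every $C_S$ is a finitely presented $\Funpm$-algebra.
\end{prop}

\begin{proof}
We construct finitely generated monoids $C_S$ by descending induction on $\#S$. If $\partial S$ is empty, then $S=\binom Er$ and we take $C_S=P_S=\Omega$. Otherwise, assume that \ref{A1} and \ref{A2} have been achieved for all larger connected sets. Fix $A\in S$, and put $h_I=x_I/x_A$ for $I\in\partial S$.

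Let $I\in\partial S$. By Lemma \ref{lem:step} and \ref{A1}, the monoid $P_S[h_I^{-1}]$ is dense in $C_{S+I}$. Hence there is a finite sequence $g_{I,1},g_{I,2},\dotsc$ in $C_{S+I}$ that includes a generating set and has the following property: for every $j$, either $g_{I,j}\in P_S[h_I^{-1}]$, or $g_{I,j}+g_{I,k}+g_{I,l}$ is null for some $k,l<j$. For $I'\in\partial S$ different from $I$, we have
\[
C_{S+I}\ \subset\ C_{S+I+I'}\ =\ C_{S+I'}[h_I^{-1}].
\]
Thus we can choose $n$ so large that, for all $I$ and $j$,
\begin{enumerate}[label=(\alph*)]
\item $h_I^ng_{I,j}\in P_S$ whenever $g_{I,j}\in P_S[h_I^{-1}]$;
\item $h_I^ng_{I,j}\in C_{S+I'}$ for every $I'\in\partial S$.
\end{enumerate}
Let $C_S$ be generated by $P_S$ and all the elements $h_I^ng_{I,j}$.

By (a) and induction on $j$, these elements lie in the closure of $P_S$ in $C_S$. This closure is a submonoid, so \ref{A1} holds. By (b), we have $C_S[h_I^{-1}]\subset C_{S+I}$ for every $I\in\partial S$. Equality holds because the left side contains all $g_{I,j}$. This proves \ref{A2} and completes the induction.

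It remains to see that a finitely generated submonoid $C$ of $\Omega$ is finitely presented as an ordered blueprint. By R\'edei's theorem, a finitely generated commutative monoid is finitely presented. The null sums of $C$ are generated by $1-1$ and the sums $c\rho/t_1$, where $\rho=t_1+t_2+t_3$ is a $3$-term relation and $c$ runs through the monoid ideal $\{c\in C\mid ct_2/t_1,\,ct_3/t_1\in C\}$. These finitely many ideals are finitely generated by Dickson's lemma.
\end{proof}

\subsection{Gluing}

Fix an admissible system and put $U_S=\Spec C_S$. If $S\subset T$ are connected, then $T$ arises from $S$ by adding one adjacent set at a time. By \ref{A2}, $U_T$ is therefore a principal open subscheme of $U_S$, and $C_T$ is generated by $C_S$ and $O_T^\times$. It follows that
\begin{equation}\label{eq:cap}
U_T\cap U_{T'}\ =\ U_{T\cup T'}\qquad\text{inside }U_S
\end{equation}
for all connected sets $T$ and $T'$ that contain $S$.

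For $A,A'\in\binom Er$, let $U_{AA'}\subset U_A$ be the union of the $U_S$ over all connected $S$ that contain $A$ and $A'$. By \eqref{eq:cap}, the identity maps of these $U_S$ glue to an isomorphism $U_{AA'}\to U_{A'A}$. Again by \eqref{eq:cap}, $U_{AA'}\cap U_{AA''}$ is the union of the $U_S$ with $A,A',A''\in S$, so the cocycle condition holds.

\begin{df}
The \textbf{moduli space of weak matroids} attached to the admissible system is the ordered blue $\Funpm$-scheme $W=W(r,E)$ obtained by gluing the $U_A$ along the $U_{AA'}$.
\end{df}

Every $U_S$ is an affine open subscheme of $W$, and
\begin{equation}\label{eq:overlap}
U_A\cap U_{A'}\ =\ \bigcup_{S\ni A,A'}U_S .
\end{equation}
For the system of Proposition \ref{prop:finite}, $W$ is finitely presented: it has finitely many finitely presented charts, and their intersections are finite unions of affine opens.

\section{The moduli property}\label{sec:moduli}

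In this section we prove properties (1)--(4) of Theorem \ref{thmA} for the scheme $W$ attached to an arbitrary admissible system. Together with Proposition \ref{prop:finite}, this proves the theorem.

\subsection{Points over idylls}

\begin{prop}\label{prop:points}
Let $F$ be an idyll and $A\in\binom Er$. The map $[\Delta]\mapsto\ev_\Delta|_{C_A}$ is a bijection from the set of weak $F$-matroids with $\Delta(A)\neq0$ to $U_A(F)$. For a connected set $S\ni A$, the image of $[\Delta]$ lies in $U_S(F)$ if and only if $S\subset\supp\Delta$, and it is then given by $\ev_\Delta|_{C_S}$.
\end{prop}

\begin{proof}
By \ref{A2}, a morphism $f:C_S\to F$ extends to $C_{S+I}$ if and only if $f(x_I/x_A)\neq0$, and the extension is unique. The last claim follows by induction on $\#S$. Since $\supp\Delta$ is connected, the image of $[\Delta]$ determines $\supp\Delta$ as the largest such $S$, and then it determines all ratios $\Delta(I)/\Delta(A)$. This proves injectivity.

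For surjectivity, let $f:C_A\to F$ be a morphism. Choose a maximal connected set $S\ni A$ such that $f$ extends to $C_S$, and denote the extension by $f$ as well. By maximality, $f(x_I/x_A)=0$ for $I\in\partial S$. Define $\Delta(I)=f(x_I/x_A)$ for $I\in S\cup\partial S$, and $\Delta(I)=0$ for all other $I$. The support of $\Delta$ is $S$.

Suppose that a $3$-term relation $\rho$ has a term that is nonzero at $\Delta$. The two sets of this term lie in $S$, so the other four lie in $S\cup\partial S$. Hence $\rho/x_A^2$ is a null sum in $P_S$, and its image $\rho(\Delta)$ under $f$ is null. By Lemma \ref{lem:maurer}, $[\Delta]$ is a weak $F$-matroid.

The set $D=\{c\in C_S\mid f(c)=\ev_\Delta(c)\}$ contains $P_S$. By \ref{A1}, it remains to show that $D$ is closed in $C_S$. Let $a+b+c$ be null with $a,b\in D$ and $c\in C_S$. If neither $a$ nor $b$ is a unit of $O_S$, then both morphisms send $a$ and $b$ to $0$, so both send $c$ to $0$. Suppose instead that $a\in O_S^\times$. If the sum is $a-a$, then $c\in\{0,-a\}\subset P_S$. Otherwise the sum is $m\rho$ with, say, $a=mt_1$ and $c=mt_3$. By Lemma \ref{lem:O}, $m$ has nonnegative exponents outside $S$. As $a$ involves no variable outside $S$, the two sets of $t_1$ lie in $S$. The sets of $t_3$ are adjacent to them, so $c=at_3/t_1\in P_S$.
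\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By section \ref{sec:tracts}, we may assume that $F$ is an idyll. Send $[\Delta]$ to the point $\ev_\Delta$ of $U_{\supp\Delta}(F)\subset W(F)$. This map is functorial in $F$, and it is surjective by Proposition \ref{prop:points}. By the same proposition and \eqref{eq:overlap}, the image of $[\Delta]$ lies in $U_A(F)$ exactly if $\Delta(A)\neq0$. Thus two weak matroids with the same image have a common basis, and they are equal by Proposition \ref{prop:points}.
\end{proof}

\begin{ex}\label{ex:36}
Let $r=3$, $\#E=6$ and $A'=E-A$, and take the canonical system. Think of $x_I/x_A$ as a minor of size $d(A,I)$ of a $3\times3$-matrix, with determinant $z=x_{A'}/x_A$. Then $C_A$ contains all entries and all $2\times2$-minors. It also contains $az$ for every entry $a$, since a $3$-term relation expresses $az$ in terms of $2\times2$-minors.

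Let $\delta$ be the indicator function of $\{A,A'\}$. It defines a point of $\Mat^w(3,E)$ that is not a weak matroid. Since $\ev_\delta$ vanishes on all entries, its restriction to $C_A$ is the point of the matroid with the single basis $A$. In particular, no positive power of $z$ lies in $C_A$.
\end{ex}

\subsection{Families of weak matroids}\label{sec:families}

\begin{df}
A \textbf{domain} is a closed submonoid of an idyll. We call an ordered blue scheme \textbf{integral} if it is irreducible and covered by spectra of domains.
\end{df}

Examples of domains are idylls $F$, the free algebras $F[T_1,\dotsc,T_m]$, and ordinary integral domains inside their fields of fractions. Projective spaces over idylls are integral. The stalk $F_X$ of an integral scheme $X$ at its generic point is an idyll. By Lemma \ref{lem:closure}, every stalk $\cO_{X,x}$ is a closed submonoid of $F_X$, and the spectra of domains form a basis of the topology of $X$.

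\begin{df}\label{df:bundle}
A \textbf{weak matroid bundle} of rank $r$ on $E$ over an integral scheme $X$ is a weak $F_X$-matroid $[\Delta]$ together with a covering of $X$ by open sets $X_A$, indexed by $A\in\supp\Delta$, such that for every $A$ and every $x\in X_A$:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Delta(I)/\Delta(A)\in\cO_{X,x}$ for all $I$ adjacent to $A$;
\item\label{B2} $x\in X_{A'}$ if and only if there is a path from $A$ to $A'$ all of whose members $I$ satisfy $\Delta(I)/\Delta(A)\in\cO_{X,x}^\times$.
\end{enumerate}
\end{df}

One should think of $X_A$ as the locus where $A$ is a basis. Axiom \ref{B1} says that the fundamental circuits of $A$ are regular on this locus, and \ref{B2} says that the other bases are those obtained by pivoting on invertible coefficients.

To pull back along a morphism $\psi:X'\to X$ of integral schemes, let $x$ be the image of the generic point of $X'$ and choose $A$ with $x\in X_A$. Put $\Delta'(I)=\psi^\#\big(\Delta(I)/\Delta(A)\big)$ and $X'_I=\psi^{-1}(X_I)$ if $x\in X_I$, and $\Delta'(I)=0$ otherwise. The following proof shows in particular that this is again a weak matroid bundle.

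\begin{proof}[Proof of Theorem \ref{thmA}(2)]
We begin with two observations about a closed submonoid $B$ of an idyll $F$ and a weak $F$-matroid $[\Delta]$ with $\Delta(A)\neq0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\ev_\Delta(C_A)\subset B$ if and only if $\Delta(I)/\Delta(A)\in B$ for all $I$ adjacent to $A$. This follows from \ref{A1}, since the preimage of $B$ is closed in $C_A$.
\item In that case, $\ev_\Delta:C_A\to B$ extends to $C_S$, for a connected set $S\ni A$, if and only if $\Delta(I)/\Delta(A)\in B^\times$ for all $I\in S$. This follows from \ref{A2} by induction on $\#S$.
\end{enumerate}

Let $\varphi:X\to W$ be a morphism. Its restriction to $\Spec F_X$ is a weak $F_X$-matroid $[\Delta]$. The open set $X_A=\varphi^{-1}(U_A)$ is nonempty exactly if it contains the generic point, that is, if $\Delta(A)\neq0$. For $x\in X_A$, the induced map $C_A\to\cO_{X,x}\subset F_X$ is $\ev_\Delta$. So (i) gives \ref{B1}, while (ii) and \eqref{eq:overlap} give \ref{B2}. On an open subset $\Spec B$ of $X_A$ with $B$ a domain, $\varphi$ is given by $\ev_\Delta:C_A\to B$. Hence $\varphi$ is determined by the resulting bundle.

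Conversely, let a weak matroid bundle be given, and let $\Spec B\subset X_A$ be open with $B$ a domain. Since $B$ is the stalk at the closed point of $\Spec B$, axiom \ref{B1} and (i) yield a morphism $\ev_\Delta:C_A\to B$. These morphisms glue to $\varphi_A:X_A\to U_A$. By \ref{B2}, (ii) and \eqref{eq:overlap}, we have $\varphi_A^{-1}(U_A\cap U_{A'})=X_A\cap X_{A'}$. Near each point of this set, both $\varphi_A$ and $\varphi_{A'}$ are given by $\ev_\Delta$ on some $C_S$ with $A,A'\in S$. Thus the $\varphi_A$ glue to a morphism $\varphi:X\to W$ with $\varphi^{-1}(U_A)=X_A$, which induces the given bundle.

Finally, by Proposition \ref{prop:points}, the bundle of $\varphi\circ\psi$ is the pullback described above.
\end{proof}

\begin{rem}
For the canonical system, each $C_A$ is a domain and all charts share the generic point $\Spec\Omega$. So $W$ is integral in this case. Its universal bundle is the class of $I\mapsto x_I/x_A$ together with the covering by the $U_I$.
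\end{rem}

\begin{ex}[The valuative criterion]
Let $|\cdot|:F\to\T$ be a morphism of idylls, and let $B$ be the domain $\{a\in F\mid |a|\leq1\}$. Then $W(B)\to W(F)$ is a bijection. Indeed, by (i), $[\Delta]$ lifts to $U_A(B)$ exactly if $A$ is a local maximum of $|\Delta|$, so a lift exists.

Let $A$ be a local maximum and $J\neq A$ a basis. Weak $\T$-matroids are strong \cite{BB}, so a Pl\"ucker relation gives a set $J'$ adjacent to $J$ and closer to $A$ with $|\Delta(J')|\geq|\Delta(J)|$. Thus $|\Delta|$ is nondecreasing along some path from $J$ to $A$. If $J$ is a local maximum too, then $|\Delta|$ is constant along this path by symmetry. By (ii), the two lifts agree.
\end{ex}

\subsection{The associated scheme}

For a submonoid $C$ of an idyll, let $C_\Z$ be the monoid ring of $C$ modulo the zero of $C$ and all null sums. This construction commutes with localization. The \textbf{associated scheme} $W_\Z$ is glued from the spectra of the rings $(C_S)_\Z$ in the same way as $W$; cf.\ \cite{BJL}.

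\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Let $p_I$ be the Pl\"ucker coordinates of $\Gr(r,E)$, and let $\Gr_S$ be the open subscheme on which $p_I$ is invertible for all $I\in S$. The ring $\cO(\Gr_A)$ is the polynomial ring over $\Z$ in the $p_I/p_A$ with $I$ adjacent to $A$. As in Lemma \ref{lem:O}, substituting $p_I$ for $x_I$ kills all null sums. We obtain ring homomorphisms
\[
\Z[\,T_I\mid d(A,I)=1\,]\ \longrightarrow\ (C_A)_\Z\ \longrightarrow\ \cO(\Gr_A),\qquad T_I\longmapsto x_I/x_A\longmapsto p_I/p_A,
\]
whose composition is an isomorphism. The elements of $C_A$ whose class lies in the image of the first map form a closed subset that contains $P_A$. By \ref{A1}, the first map is surjective, so both maps are isomorphisms.

By \ref{A2}, the same substitution identifies $\Spec(C_S)_\Z$ with $\Gr_S$ for every connected $S$. Since the matroid of a point of $\Gr(r,E)$ has a connected set of bases, $\Gr_A\cap\Gr_{A'}$ is the union of the $\Gr_S$ with $S$ connected and $A,A'\in S$. This matches \eqref{eq:overlap}, so $W_\Z=\Gr(r,E)$.
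\end{proof}

\subsection{Rational point sets}

\begin{proof}[Proof of Theorem \ref{thmA}(4)]
The open set $\{\Delta(A)\neq0\}$ corresponds to $U_A(F)$, and we normalize $\Delta(A)=1$ on it. Since $C_A\subset O_A$, every section of $U_A$ is a monomial with nonnegative exponents in the $\Delta(J)$. This gives continuity.

For the inverse map, we show that each $\Delta(J)$ is continuous on $U_A(F)$ at a given point $[\Delta_0]$ with support $S$. If $J\in S\cup\partial S$, then $\Delta(J)$ is a section on the neighbourhood $U_S$. Otherwise $\Delta_0(J)=0$, and there is nothing to prove for $\K$ and $\Sg$.

For $\T$, $\R$ and $\C$, we use induction on the distance $k\geq2$ from $J$ to $S$. Choose $A'\in S$ with $d(A',J)=k$. Weak matroids over these hyperfields are strong \cite{BB}, so
\[
|\Delta(A')\,\Delta(J)|\ \leq\ \sum|\Delta(I)\,\Delta(J')|,
\]
where each $I$ is adjacent to $A'$, and each $J'$ is adjacent to $J$ with $d(A',J')=k-1$. Such a $J'$ has distance $k-1\geq1$ from $S$. As $[\Delta]$ tends to $[\Delta_0]$ in $U_A(F)$, the $\Delta(I)$ stay bounded, $\Delta(A')$ has a nonzero limit, and the $\Delta(J')$ tend to $0$. Hence $\Delta(J)$ tends to $0$.
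\end{proof}

\part{Projectivity}

\section{The obstruction over idylls}\label{sec:obstruction}

In this section we prove Theorem \ref{thmB}. The idea is that the behaviour seen in Example \ref{ex:36} is forced on every moduli space. We assume that $3\leq r\leq\#E-3$, and we fix $A$ and $A'$ with $d(A,A')=3$.

Let $G=\Gr(r,E)(\C)$. Let $D_I$ be the divisor $\{p_I=0\}$, let $G_I$ be its complement, and put $G^\circ=\bigcap G_I$. The $D_I$ are Schubert divisors and thus irreducible. They are distinct, since the coordinate subspace $o_I$ lies on $D_J$ exactly if $J\neq I$. In particular, distinct elements of $\Omega$ define distinct functions on $G^\circ$.

\subsection{The fusion closure}

A \textbf{fusion idyll} is an idyll $F$ in which $\alpha+\beta$ is null whenever $\alpha+z$ and $\beta-z$ are null for some $z\in F$. All hyperfields have this property \cite{BZ}.

Let $\Omega^\ast$ be the monoid $\Omega$ with the smallest null set that contains $N_\Omega$ and is closed under this rule. This set is stable under $\Omega^\times$ by minimality, and under addition by the case $z=0$. Its members vanish as functions on $G^\circ$. Therefore $\Omega^\ast$ is a fusion idyll, and evaluation at $p\in G^\circ$ is a morphism $\Omega^\ast\to\C$.

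Let $\delta:\binom Er\to\C$ be the indicator function of $\{A,A'\}$. All terms of all $3$-term relations vanish at $\delta$, so Lemma \ref{lem:O} provides $\ev_\delta:O_A\to\C$.

\begin{lemma}\label{lem:fusion}
The map $\ev_\delta$ remains a morphism if $O_A$ is regarded as a submonoid of $\Omega^\ast$.
\end{lemma}

\begin{proof}
Call a formal sum $\nu$ \emph{good} if either at least two of its terms lie outside $O_A$, or all of its terms lie in $O_A$ and their values at $\delta$ add up to $0$. By Lemma \ref{lem:O}, every member of $N_\Omega$ is good. It suffices to show that the fusion rule preserves goodness.

Let $\alpha+z$ and $\beta-z$ be good, and suppose that $\alpha+\beta$ has at most one term outside $O_A$. By symmetry, we may assume that $\alpha$ has none. Since $\alpha+z$ is good, $z\in O_A$. Since $\beta-z$ is good, all terms of $\beta$ then lie in $O_A$. Both sums have value $0$ at $\delta$, and hence so does $\alpha+\beta$.
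\end{proof}

\subsection{Sections are monomials}

Let $X$ and $\theta$ be as in Theorem \ref{thmB}, and identify $X(\C)$ with $G$ as a set by means of $\theta_\C$. For each $I$, choose an affine open subscheme $V_I$ of $X$ with $o_I\in V_I(\C)$. Let $\xi\in X(\Omega^\ast)$ be the point of the weak matroid $J\mapsto x_J/x_A$. By functoriality, evaluation at $p\in G^\circ$ sends $\xi$ to $p$.

\begin{lemma}\label{lem:monomial}
We have $V_I(\C)=G_I$. The point $\xi$ lies in $V_I$, and the corresponding morphism $\xi_I:\Gamma V_I\to\Omega^\ast$ has image in $O_I$. Every $f\in\Gamma V_I$ agrees with $\xi_I(f)$ as a function on $G_I$.
\end{lemma}

\begin{proof}
Since $\theta_\C$ is continuous, $V_I(\C)$ is open in $G$ and sections of $V_I$ are continuous functions on it. By functoriality for $\C\to\K$, the point of $X$ underlying $p\in G$ depends only on the matroid of $p$. So $V_I(\C)$ is stable under the torus $(\C^\times)^E$. The closure of every torus orbit in $G_I$ contains $o_I$, and therefore $G_I\subset V_I(\C)$.

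In particular $G^\circ\subset V_I(\C)$. Hence $\xi$ lies in $V_I$, and $f$ agrees with $\xi_I(f)$ on $G^\circ$. Suppose that $V_I(\C)$ meets $D_J$. Being open, it contains a point of $D_J$ that lies on no other of these divisors. As $f$ is bounded near this point, the exponent of $x_J$ in $\xi_I(f)$ is nonnegative. This applies to every $J\neq I$, because $o_I\in D_J$. So $\xi_I(f)\in O_I$, and $f=\xi_I(f)$ on all of $G_I$ by continuity.

If $V_I(\C)$ also met $D_I$, then every $\xi_I(f)$ would lie in $\{0,\pm1\}$, since it has degree $0$. All points of $G^\circ$ would then define the same point of the affine scheme $V_I$, which is absurd. Thus $V_I(\C)=G_I$.
\end{proof}

\begin{lemma}\label{lem:nosections}
There is no family of sections $h_I\in\Gamma V_A$, for $I\neq A$, such that the zero set of $h_I$ in $G_A$ is $G_A\cap D_I$ for every $I$.
\end{lemma}

\begin{proof}
For such a family, Lemma \ref{lem:monomial} forces $\xi_A(h_I)=\pm(x_I/x_A)^{n_I}$ with $n_I\geq1$. By Lemmas \ref{lem:fusion} and \ref{lem:monomial}, the composition $\ev_\delta\circ\,\xi_A:\Gamma V_A\to\C$ is a morphism, and hence a point $p$ of $V_A(\C)=G_A$. We have $h_I(p)\neq0$ exactly if $I=A'$. So the matroid of $p$ has the bases $A$ and $A'$ and no others, which contradicts basis exchange.
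\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In each case we assume the contrary and produce sections as in Lemma \ref{lem:nosections}.

(1) If $V_A\cap V_I$ is affine, then it is the principal open subset of $V_A$ defined by some $h_I$, and its set of complex points is $G_A\cap G_I$. This proves the first assertion. If the diagonal of $X$ is a closed immersion, then it is an affine morphism, so intersections of affine opens are affine. The same holds in a closed subscheme of projective space, where every affine open is principal in one of the standard charts.

(2) Given such a morphism, choose $V_A$ inside the preimage of the chart $\{x_A\neq0\}$, and let $h_I$ be the pullback of $x_I/x_A$.

(3) Let $\mu:\Mat(r,E)\to X$ be such a morphism. The closed point of the chart $\{x_I\neq0\}$ underlies $o_I$, so $\mu$ maps the whole chart into $V_I$. Hence it maps the affine open $Z=\{x_Ax_I\neq0\}$ into $V_A\cap V_I$. Choose $h_I\in\Gamma V_A$ whose principal open subset lies in $V_I$ and contains the image of the closed point of $Z$. This subset contains $\mu(Z)$, so its set of complex points is $G_A\cap G_I$.
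\end{proof}

\section{A projective moduli space over fuzzy rings}\label{sec:fuzzy}

Following \cite[section 2.4 and Thm.\ 2.21]{BL}, we view a \textbf{fuzzy ring} as an idyll $F$ such that
\begin{equation}\tag{FR}\label{FR}
\alpha+\beta\in N_F\ \text{ and }\ \alpha'+\beta'\in N_F\quad\Longrightarrow\quad\alpha\alpha'-\beta\beta'\in N_F
\end{equation}
for all formal sums $\alpha,\beta,\alpha',\beta'$. Hyperfields and partial fields are fuzzy rings. Every fuzzy ring is a fusion idyll: for $z\neq0$, apply \eqref{FR} to $\alpha+z$ and $-z+\beta$, and divide by $-z$. In this section we use \eqref{FR} to replace each long Pl\"ucker relation by a relation of integral dependence that holds for all weak matroids.

\subsection{Nakayama's lemma}

\begin{lemma}\label{lem:nakayama}
Let $F$ be a fuzzy ring and $Z\subset F$ a subset that is stable under products and under multiplication by $-1$. Let $Z^+$ be the set of possibly empty formal sums of elements of $Z$. Let $v_1,\dotsc,v_s\in F^\times$ with $s\geq1$, and suppose that
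\[
v_i+\sum_{j=1}^s\alpha_{ij}v_j\ \in\ N_F\qquad(i=1,\dotsc,s)
\]
with $\alpha_{ij}\in Z^+$. Then $1+\alpha\in N_F$ for some $\alpha\in Z^+$.
\end{lemma}

\begin{proof}
For $s=1$, divide by $v_1$. For $s>1$ and $i<s$, split the $i$-th and the $s$-th relation as
\[
\Big(v_i+\sum_{j<s}\alpha_{ij}v_j\Big)+\alpha_{is}v_s\qquad\text{and}\qquad(1+\alpha_{ss})v_s+\Big(\sum_{j<s}\alpha_{sj}v_j\Big).
\]
Applying \eqref{FR} and dividing by $v_s$, we find that
\[
(1+\alpha_{ss})\Big(v_i+\sum_{j<s}\alpha_{ij}v_j\Big)-\alpha_{is}\sum_{j<s}\alpha_{sj}v_j\ \in\ N_F.
\]
These are relations of the same form for $v_1,\dotsc,v_{s-1}$, so the claim follows by induction.
\end{proof}

For finite subsets $P$ and $Q$ of $F$, write $P\preceq Q$ if for every $a\in P$ there is a formal sum $\alpha$ of elements of $\pm Q$ such that $a+\alpha$ is null. This relation holds if $P\subset Q$, and it is transitive by fusion. Moreover, $P\preceq Q$ implies $PV\preceq QV$, where $PV$ is the set of products.

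\subsection{Exchange relations}

For $A,J\in\binom Er$ at distance $k$, let $L_j(A,J)$ be the set of all $I$ with $d(A,I)=j$ and $d(I,J)=k-j$.

\begin{lemma}\label{lem:module}
Let $[\Delta]$ be a weak matroid over a fuzzy ring $F$, and let $A$ and $J$ be bases at distance $k\geq1$. Let $\Lambda_j$ be the set of nonzero values of $\Delta$ on $L_j(A,J)$. Then there is a finite nonempty set $V\subset F^\times$ with
\[
\Delta(A)\,\Delta(J)\,V\ \preceq\ \Lambda_1\,\Lambda_{k-1}\,V.
\]
\end{lemma}

\begin{proof}
For $k=1$, take $V=\{1\}$. Let $k\geq2$. For each basis $I\in L_{k-1}(A,J)$ we have $L_j(A,I)\subset L_j(A,J)$. By induction, there is thus a set $V_I$ with $\Delta(A)\Delta(I)V_I\preceq\Lambda_1\Lambda_{k-2}V_I$. The product $V'$ of these sets satisfies
\[
\Delta(A)\,\Lambda_{k-1}\,V'\ \preceq\ \Lambda_1\,\Lambda_{k-2}\,V'.
\]
For $I\in L_{k-2}(A,J)$, the four common neighbours of $I$ and $J$ lie in $L_{k-1}(A,J)$. So the $3$-term relations give $\Delta(J)\Lambda_{k-2}\preceq\Lambda_{k-1}\Lambda_{k-1}$. Since $\supp\Delta$ is a matroid, $\Lambda_{k-2}$ is nonempty. For $V=\Lambda_{k-2}V'$ we obtain
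\[
\Delta(A)\,\Delta(J)\,V\ \preceq\ \Lambda_{k-1}\,\Delta(A)\,\Lambda_{k-1}\,V'\ \preceq\ \Lambda_{k-1}\,\Lambda_1\,\Lambda_{k-2}\,V'\ =\ \Lambda_1\,\Lambda_{k-1}\,V.\qedhere
\]
\end{proof}

\begin{df}
Let $d(A,J)=k\geq2$. An \textbf{exchange relation} for $(A,J)$ is a formal sum
\[
(x_Ax_J)^n+\sum_{i=1}^n\sigma_i\,(x_Ax_J)^{n-i}
\]
with $n\geq1$. Here $\sigma_i$ is a possibly empty sum of signed products of $i$ factors $x_Ix_{I'}$ with $I\in L_1(A,J)$ and $I'\in L_{k-1}(A,J)$.
\end{df}

A product of exchange relations for $(A,J)$ is again one. Up to sign, a Pl\"ucker relation that exchanges an element of $A-J$ in $x_Ax_J$ is an exchange relation with $n=1$.

\begin{prop}\label{prop:exchange}
For $d(A,J)\geq2$, there is an exchange relation $f_{A,J}$, divisible by a Pl\"ucker relation, such that $f_{A,J}(\Delta)$ is null for every weak matroid $[\Delta]$ over every fuzzy ring.
\end{prop}

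\begin{proof}
First, each single $[\Delta]$ satisfies some exchange relation. If $\Delta(A)\Delta(J)=0$, take $x_Ax_J$. Otherwise, let $Z$ be the set of signed nonempty products of the ratios $\Delta(I)\Delta(I')/\Delta(A)\Delta(J)$ with $I\in L_1(A,J)$ and $I'\in L_{k-1}(A,J)$. By Lemma \ref{lem:module}, we can apply Lemma \ref{lem:nakayama} to the elements of $V$. Clearing denominators in the null sum $1+\alpha$ gives the value at $\Delta$ of an exchange relation.

Next, fix a matroid $M$. We claim that one exchange relation $f_M$ works for all weak matroids over fuzzy rings with underlying matroid $M$. If not, choose for every exchange relation $f$ such a weak matroid $[\Delta_f]$, over a fuzzy ring $F_f$, with $f(\Delta_f)$ not null. Let $F$ be the idyll with $F^\times=\prod_fF_f^\times$ in which a sum is null if all of its components are null. It satisfies \eqref{FR}. Since the $\Delta_f$ have the same support, they are the components of a weak $F$-matroid. This weak matroid satisfies no exchange relation, which contradicts the first step.

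Let $f_{A,J}$ be the product of the finitely many $f_M$ and one Pl\"ucker relation as above. It has the required property because null sets are ideals.
\end{proof}

\subsection{The moduli space}

Let $Y$ be the closed subscheme of $\PP^N_\Funpm$ defined by the homogeneous relations $0\leq\rho$ for all $3$-term relations $\rho$, and $0\leq f_{A,J}$ for all $A$ and $J$ with $d(A,J)\geq2$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The inclusions $\Mat(r,E)\subset Y\subset\Mat^w(r,E)$ hold by construction. By Proposition \ref{prop:exchange}, every weak matroid over a fuzzy ring is a point of $Y$.

Let $F$ be any idyll and $[\Delta]\in Y(F)$. By Lemma \ref{lem:maurer}, it suffices to show that $\supp\Delta$ is connected. If it is not, choose $A$ and $J$ in different components at minimal distance $k\geq2$. The null sum $f_{A,J}(\Delta)$ has a nonzero first term, so it has another nonzero term. Hence $\Delta(I)\neq0$ for some $I\in L_1(A,J)$. This $I$ lies in the component of $A$ and has distance $k-1$ from $J$, a contradiction.
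\end{proof}

Call an $\Funpm$-algebra $B$ \textbf{fuzzy-reduced} if $0\leq\alpha$ holds in $B$ as soon as every morphism from $B$ to a fuzzy ring sends $\alpha$ to a null sum. Examples are the submonoids of fuzzy rings, and reduced rings viewed as hyperrings.

\begin{thm}\label{thm:fuzzyfamilies}
Let $X$ be an ordered blue $\Funpm$-scheme that is covered by spectra of fuzzy-reduced algebras. Then $\Hom_\Funpm(X,Y)$ is in functorial bijection with the set of isomorphism classes of pairs $(\cL,\Delta)$, where $\cL$ is an invertible sheaf, the values of $\Delta:\binom Er\to\Gamma(X,\cL)$ generate $\cL$, and the pullback of $\Delta$ along every morphism $\Spec F\to X$ with $F$ an idyll is a weak $F$-matroid.
\end{thm}

\begin{proof}
By \cite[section 4.4]{BL}, invertible sheaves with generating sections $\Delta(I)$ correspond to morphisms $X\to\PP^N_\Funpm$. Such a morphism factors, uniquely, through $Y$ if and only if $\Delta$ satisfies the relations of $Y$ on the members of an affine open covering. If it does, all pullbacks to idylls are weak matroids by Theorem \ref{thmC}. Conversely, if all these pullbacks are weak matroids, then the relations hold after every morphism to a fuzzy ring, again by Theorem \ref{thmC}. So they hold on every fuzzy-reduced chart.
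\end{proof}

\end{document}
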